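\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[portrait,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Progeny Distribution Seen by a Biased Walk]{The Progeny Distribution Seen by a Biased Walk on a Galton-Watson Tree without Leaves is Monotonic with Respect to the Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60K37; 60J80; 60E15}
\keywords{Biased random walk, Galton-Watson tree, harmonic measure, coupling, stochastic domination.}

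\begin{abstract}
Consider the $\lambda$-biased random walk on a Galton-Watson tree without leaves whose progeny distribution has finite mean $m$. We prove that the progeny distribution seen along the harmonic ray increases strictly with $\lambda\in(0,m)$ in the likelihood ratio order, and that the one seen along the trajectory of the walk increases strictly with $\lambda\in[1,m)$ in the stochastic order. The first dominates the second for every $\lambda\in(0,m)$. This answers both parts of a question of Lin on the average number of children along these paths, and proves a conjecture of Lin comparing the two averages.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

Let $T$ be a Galton-Watson tree with progeny distribution $P=(p_k)_{k\geq1}$, so that $T$ has no leaves. We write $Z(x)$ for the number of children of a vertex $x$, and $Z$ for that of the root. Throughout, we assume that $Z$ is not constant and that $m:=\E[Z]<\infty$. For $\lambda>0$, the $\lambda$-biased random walk $(X_n)_{n\geq0}$ starts at the root, which it always leaves through a uniformly chosen child. At any other vertex $x$, with parent $x_\ast$ and children $x_1,\ldots,x_k$, it moves according to
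\[
P_T(X_{n+1}=x_\ast\mid X_n=x)=\frac{\lambda}{\lambda+k},\qquad
P_T(X_{n+1}=x_i\mid X_n=x)=\frac{1}{\lambda+k}.
\]
The bias called $\beta$ in \cite{BFS,MSZ} is $1/\lambda$. For $\lambda<m$ the walk is transient \cite{Lyons}. Erasing its loops then leaves an infinite ray $(\Xi_n)_{n\geq0}$, called the harmonic ray.

Lyons, Pemantle and Peres \cite{LPP96,LPP97} began the study of how the walk depends on $\lambda$, and asked in particular whether its speed is monotonic. Ben Arous, Fribergh and Sidoravicius \cite{BFS} proved this for small $\lambda$ by a coupling with a biased walk on $\mathbb Z$. Mehrdad, Sen and Zhu \cite{MSZ} used such a coupling to compare the speeds for two stochastically ordered progeny distributions. Later work on the speed includes \cite{SWX} and \cite{Sch}.

A walk that is pulled towards the root does not see typical vertices, since it escapes more easily through those with many children. This effect has an exact description. Attach a parent to the root, and let $Y=Y_\lambda(T)$ be the probability that the walk started at the root never visits it. Let $Y_0,Y_1,\ldots$ be i.i.d.\ copies of $Y$, and for $k\geq1$ set
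\begin{equation}\label{KN}
A_k:=\lambda-1+\sum_{i=0}^kY_i,\qquad
K_k:=\E\left[\frac{Y_0Y_1}{A_k}\right],\qquad
N_k:=\E\left[\frac{Y_0}{A_k}\right].
\end{equation}
Define two probability measures on the positive integers by
\begin{equation}\label{RW}
R_\lambda\{k\}:=\frac{kp_kK_k}{\sum_j jp_jK_j},\qquad
W_\lambda\{k\}:=\frac{(\lambda+k)p_kN_k}{\sum_j(\lambda+j)p_jN_j},
\end{equation}
and call their means $r(\lambda)$ and $w(\lambda)$.

\begin{theorem*}[{\cite[Theorem 4.1]{Aidekon}, \cite{Lin}, \cite[Theorem 4.1]{Rousselin}}]
Let $0<\lambda<m$. In the stationary regime, the number of children of the current vertex has law $R_\lambda$ for the harmonic ray and law $W_\lambda$ for the walk. Almost surely,
\[
\lim_{n\to\infty}\frac1n\sum_{j<n}Z(\Xi_j)=r(\lambda),\qquad
\lim_{n\to\infty}\frac1n\sum_{j<n}Z(X_j)=w(\lambda).
\]
\end{theorem*}

Lin compared these averages with $m$ and with each other.

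\begin{theorem*}[{\cite[Theorem 2]{Lin}}]
For $0<\lambda<m$ we have $m<r(\lambda)<\E[Z^2]/m$. The difference $w(\lambda)-m$ is negative for $\lambda<1$, zero for $\lambda=1$ and positive for $\lambda>1$. In particular $r(\lambda)>w(\lambda)$ for $\lambda\leq1$.
\end{theorem*}

These bounds do not compare two general values of the bias, and we know of no earlier proof that $r$ or $w$ is monotonic on any interval. Here we make this comparison, for the laws $R_\lambda$ and $W_\lambda$ as well as for their means.

Section \ref{MainResults} states the results. Section \ref{CouplingSection} builds the coupling on which they rest, and Section \ref{ProofSection} contains the proofs.

\subsection{Main Results}\label{MainResults}

Lin \cite[Question 2]{Lin} asked whether $r$ is nondecreasing on $(0,m)$ and whether $w$ is nondecreasing on $[1,m)$. The answer to both questions is yes, for every progeny distribution.

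\begin{theorem}\label{RayThm}
If $0<\lambda<\lambda'<m$, then $R_{\lambda'}\{k\}/R_\lambda\{k\}$ is strictly increasing in $k$ on the support of $P$. In particular $R_{\lambda'}$ stochastically dominates $R_\lambda$, and $r$ is strictly increasing on $(0,m)$.
\end{theorem}

\begin{theorem}\label{WalkThm}
If $1\leq\lambda<\lambda'<m$, then
\[
W_{\lambda'}\{k:k>n\}>W_\lambda\{k:k>n\}
\]
for every $n$ with $0<P\{k:k>n\}<1$. In particular $w$ is strictly increasing on $[1,m)$.
\end{theorem}

\begin{remark}
Theorem \ref{WalkThm} cannot hold on all of $(0,m)$, because $w(0+)=w(1)=m$ while $w<m$ in between \cite{Lin}. It is also the harder of the two theorems. As $\lambda$ grows, the factor $N_k$ in \eqref{RW} moves mass towards large $k$, but the factor $\lambda+k$ moves it towards small $k$.
\end{remark}

Lin also conjectured, after \cite[Theorem 2]{Lin}, that $r(\lambda)>w(\lambda)$ for all $\lambda\in(0,m)$. This has a short proof.

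\begin{theorem}\label{CompThm}
For every $\lambda\in(0,m)$, the ratio $R_\lambda\{k\}/W_\lambda\{k\}$ is strictly increasing in $k$ on the support of $P$. In particular $r(\lambda)>w(\lambda)$.
\end{theorem}

We can then identify all the values that the averages take in these ranges.

\begin{corollary}\label{Range}
Let $\hat m:=\E[Z^2]/m\in(m,\infty]$. Then $r$ is an increasing homeomorphism from $(0,m)$ onto $(m,\hat m)$, and $w$ is an increasing homeomorphism from $[1,m)$ onto $[m,(m+\hat m)/2)$.
\end{corollary}

Our coupling resembles that of \cite{MSZ}, which goes back to \cite{BFS}: pass to an auxiliary biased walk on $\mathbb Z$, and drive the processes to be compared by one sequence of uniform variables, so that an order between them can be read off. In those papers the trajectories are coupled. The order can then break, and the resulting errors are small only for a strong bias. We couple the local times of the walk on $\mathbb Z$, reweighted by the tree. For these the order never breaks, so we need neither regeneration times nor a strong bias.

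The stationary measure used in Lemma \ref{Diff} is due to Lin \cite{Lin} and Rousselin \cite{Rousselin}. For $Z\geq4$, Schwarzfischer \cite{Sch} differentiated the law of $Y_\lambda$, interpreted the derivative through a killed harmonic ray, and obtained the identity \eqref{constraint} below. We prove what we need of this for general $Z$. The likelihood ratio and sign change arguments are standard tools of total positivity \cite{Karlin}.

\section{Constructing the Chains}\label{CouplingSection}

Fix $\lambda\in(0,m)$. Let $T_1,\ldots,T_Z$ be the subtrees at the children of the root, and put
\[
a:=\lambda-1,\qquad b:=\E[Y],\qquad C:=\sum_{i=1}^ZY(T_i),\qquad u:=\lambda+C.
\]
We use the following standard facts (see \cite[Section 2]{Lin} and \cite{LP}). Almost surely,
\begin{equation}\label{basic}
0<Y<1,\qquad a+Y\geq0,\qquad Y=\frac Cu=1-\frac\lambda u .
\end{equation}
Also $Y_\lambda$ is nonincreasing in $\lambda$, by Rayleigh's principle. It follows from \eqref{basic} that $u\geq1$, and that $A_k\geq\max\{Y_0,Y_1\}$ for $k\geq1$.

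Let $f$ be the generating function of $P$, and define
\[
L(t):=\E[e^{-tY}],\qquad M(t):=\E[Ye^{-tY}]=-L'(t).
\]
The branching property gives
\begin{equation}\label{branch}
\E[e^{-tC}]=f(L),\qquad \E[Ze^{-tC}]=Lf'(L),\qquad \E[Ce^{-tC}]=Mf'(L).
\end{equation}
We shall often use Chebyshev's inequality, which says that two nondecreasing functions of one random variable are nonnegatively correlated. Equivalently, reweighting a law by a nondecreasing density cannot decrease the mean of a nondecreasing function. For example, if $X$ is $Y$ or $C$, then
\begin{equation}\label{tilt}
t\longmapsto\frac{\E[X^{j+1}e^{-tX}]}{\E[X^je^{-tX}]}\quad\text{is nonincreasing for each }j\geq0.
\end{equation}

For a function $F\geq0$ of the tree, let
\[
\Pi F(T):=\sum_{i=1}^Z\frac{Y(T_i)}{C}F(T_i).
\]
Thus $\Pi$ is the transition operator of the harmonic ray. Define
\[
h^{(0)}:=1,\qquad h^{(n+1)}:=(1-Y)\Pi h^{(n)},\qquad h:=\sum_{n\geq1}h^{(n)},
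\]
so that
\begin{equation}\label{hrec}
h=(1-Y)(1+\Pi h).
\end{equation}
Lemma \ref{Diff} will show that $\E[Yh]<\infty$ and that $-Yh$ is the derivative of $Y$ with respect to $\log\lambda$. The derivatives of $K_k$ and $N_k$ involve $h$ only through the function
\[
H(t):=\frac{\E[Yhe^{-tY}]}{M(t)},\qquad t\geq0.
\]
We now represent $H(t)$ as the mean lifetime of a one-dimensional chain started at $t$.

For $t\geq0$ and $s>0$, set
\[
g(t,s):=e^{-t-\lambda s}\sum_{n\geq0}\frac{t^n(\lambda s)^{n+1}}{n!\,(n+1)!}.
\]
The function $s\mapsto(t/s)g(t,s)$ is the density on $(0,\infty)$ of a sum of Poisson$(t)$ many independent exponential variables of rate $\lambda$. This is the Ray-Knight kernel, which leads from the local time at one site to the local time at the next for the continuous time $\lambda$-biased walk on an interval of $\mathbb Z$. Integrating term by term and using \eqref{basic}, we find
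\begin{equation}\label{kernel}
\int_0^\infty g(t,s)e^{-sC}\,ds=e^{-t}\sum_{n\geq0}\frac{t^n\lambda^{n+1}}{n!\,u^{n+2}}=\frac{\lambda}{u^2}e^{-tY}.
\end{equation}
We reweight this kernel by the tree and define
\[
Q(t,ds):=\frac{g(t,s)\,M(s)f'(L(s))}{M(t)}\,ds.
\]
By \eqref{branch} and \eqref{kernel}, and since $\lambda C/u^2=Y(1-Y)$, its total mass is
\begin{equation}\label{mass}
Q(t,(0,\infty))=\frac{\E[Y(1-Y)e^{-tY}]}{M(t)}<1.
\end{equation}

Let $U_1,U_2,\ldots$ be i.i.d.\ uniform variables on $[0,1]$. For every $t\geq0$ we construct a chain $(S^t_n)_{n\geq0}$ with $S_0^t=t$, using the same sequence $(U_n)$ for all $t$. If the chain is alive at time $n$ and $S^t_n=x$, it moves as follows.
\begin{enumerate}
\item If $U_{n+1}\geq Q(x,(0,\infty))$, the chain is killed.
\item Otherwise $S^t_{n+1}:=\sup\{s\geq0:Q(x,(s,\infty))>U_{n+1}\}$.
\end{enumerate}
Each $S^t$ is a killed Markov chain with kernel $Q$. Let $\zeta^t$ be the number of steps that it survives.

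\begin{lemma}\label{Coupling}
If $t\leq t'$, then $\zeta^t\leq\zeta^{t'}$. Moreover $H(t)=\E[\zeta^t]$. Hence $H$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $x<x'$. Up to a constant factor, $g(x',s)/g(x,s)$ is a ratio of two power series in $s$ with nonnegative coefficients, and the ratio of their $n$th coefficients is $(x'/x)^n$. So it is nondecreasing in $s$; this is also clear when $x=0$. Therefore the normalization of $Q(x',\cdot)$ stochastically dominates that of $Q(x,\cdot)$. The total mass \eqref{mass} is nondecreasing by \eqref{tilt}. Thus
\[
Q(x,(s,\infty))\leq Q(x',(s,\infty))\quad\text{for all }s\geq0.
\]
By induction on $n$, whenever $S^t$ is alive at time $n$, so is $S^{t'}$, and $S^t_n\leq S^{t'}_n$. This proves the first claim.

Next put $H_n(t):=\E[Yh^{(n)}e^{-tY}]/M(t)$. We have $Yh^{(n+1)}=(\lambda/u^2)\,C\,\Pi h^{(n)}$, and the branching property gives
\[
\E\big[C\,\Pi h^{(n)}e^{-sC}\big]=\E\Big[\sum_{i=1}^ZY(T_i)h^{(n)}(T_i)e^{-sC}\Big]=f'(L(s))M(s)H_n(s).
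\]
By \eqref{kernel}, $H_{n+1}(t)=\int H_n(s)\,Q(t,ds)$. Since $H_0=1$, it follows that $H_n(t)$ is the probability that $\zeta^t\geq n$. Summing over $n\geq1$ completes the proof.
\end{proof}

\section{Proofs}\label{ProofSection}

We begin with the regularity of $Y_\lambda$. Let $(\tY,\tC)$ be an independent copy of $(Y,C)$, and let
\[
\kappa(T):=\E\left[\frac{C\tY}{a+C+\tY}\;\middle|\;T\right].
\]
We quote from \cite[Section 4]{Lin} and \cite[Theorem 4.1]{Rousselin} that $\kappa$ is a stationary density for the harmonic ray:
\begin{equation}\label{stat}
\E[\kappa\,\Pi F]=\E[\kappa F]\quad\text{for all measurable }F\geq0.
\end{equation}
Since $u\tY\leq a+C+\tY\leq u$, we have
\begin{equation}\label{kappabound}
bY\leq\kappa\leq Y.
\end{equation}

\begin{lemma}\label{Diff}
\textup{(i)} The map $\lambda\mapsto Y_\lambda$ is continuous from $(0,m)$ to $L^1$.

\textup{(ii)} For $\lambda\in(0,m)$ we have $\E[Yh]<\infty$, and $\lambda(Y_{\lambda'}-Y_\lambda)/(\lambda'-\lambda)\to-Yh$ in $L^1$ as $\lambda'\downarrow\lambda$.

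\textup{(iii)} For $\lambda\in(0,m)$ and $t\geq0$ we have $\lambda+aH(t)>0$.
\end{lemma}

\begin{proof}
Let $\lambda<\lambda'\leq\lambda_1<m$ and $\varepsilon:=\lambda'-\lambda$. Primes will denote quantities at bias $\lambda'$. Put
\[
\Delta:=\frac{\lambda(Y-Y')}{\varepsilon Y},\qquad F:=1-\frac{\lambda}{u'}.
\]
Both are nonnegative and bounded. By \eqref{basic}, $Y-Y'=(\varepsilon C+\lambda(C-C'))/(uu')$, which can be rewritten as
\begin{equation}\label{Drec}
\Delta=\frac{\lambda}{u'}(1+\Pi\Delta)=(1-F)(1+\Pi\Delta).
\end{equation}
Multiplying by $\kappa$ and using \eqref{stat}, we get
\begin{equation}\label{Did}
\E[\kappa F(1+\Pi\Delta)]=\E[\kappa].
\end{equation}

Now $F(1+\Pi\Delta)=(u'-\lambda)\Delta/\lambda\geq C'(Y-Y')/(\varepsilon Y)$. So \eqref{kappabound} and \eqref{Did} give
\[
\E[C_{\lambda_1}(Y_\lambda-Y_{\lambda'})]\leq\lambda'-\lambda.
\]
As $C_{\lambda_1}>0$ almost surely and $0\leq Y\leq1$, this proves (i).

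For (ii), define a function of a tree by $\omega_F(\cdot):=\E[Z\kappa F/C\mid T_1=\cdot\,]$, and define $\omega_Y$ in the same way with $Y$ in place of $F$. By exchangeability of the subtrees, \eqref{Did} reads
\begin{equation}\label{Did2}
\E[\kappa F]+\E[Y\Delta\,\omega_F]=\E[\kappa].
\end{equation}
By \eqref{kappabound}, $b/(\lambda+Z)\leq\kappa/C\leq1$. On the event $\{Z\geq2\}$ we have $F\geq Y'\geq Y_{\lambda_1}(T_2)/(m+1)$. Hence $c_0\leq\omega_F\leq m$ for some $c_0>0$ that does not depend on $\lambda'$.

Let $\lambda'\downarrow\lambda$ along a sequence. By (i) and monotonicity, $Y'\to Y$ almost surely at every vertex. So $u'\to u$, $F\to Y$ and $\omega_F\to\omega_Y$ almost surely. Iterating \eqref{Drec} gives $\liminf\Delta\geq h$. Fatou's lemma in \eqref{Did2} then shows that $\E[Yh]<\infty$, and so $\E[\kappa h]<\infty$. We may therefore treat \eqref{hrec} as we treated \eqref{Drec}, and obtain
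\[
\E[\kappa Y]+\E[Yh\,\omega_Y]=\E[\kappa].
\]
Comparing with \eqref{Did2}, we see that $\E[Y\Delta\,\omega_F]\to\E[Yh\,\omega_Y]$. We also have $\liminf Y\Delta\,\omega_F\geq Yh\,\omega_Y$, so Scheff\'e's argument gives convergence in $L^1$. Dividing by $\omega_F$ proves (ii).

Part (iii) is trivial for $\lambda\geq1$. For $\lambda<1$ we have $1-Y\leq\lambda$, with strict inequality on $\{Z\geq2\}$. Thus $h^{(n)}\leq\lambda^n$ for all $n$, and $H(t)<\lambda/(1-\lambda)$.
\end{proof}

From now on, a dot denotes $\lambda$ times the right derivative in $\lambda$, and $(Y_i,h_i)$ are i.i.d.\ copies of $(Y,h)$. Note that $H$ is smooth in $t$, since $Y$ is bounded and $\E[Yh]<\infty$.

By Lemma \ref{Diff} and the mean value theorem, the expectation of a $C^1$ function of $(\lambda,Y_0,\ldots,Y_k)$ with bounded gradient can be differentiated by the chain rule, with $\dot Y_i=-Y_ih_i$. The bound on the gradient is needed only on the convex set given by $0<Y_i\leq1$ and $\lambda-1+Y_i\geq0$. This applies to $K_k$ for all $\lambda$, because $A_k\geq\max\{Y_0,Y_1\}$ there. It applies to $N_k$ for $\lambda>1$. Both $K_k$ and $N_k$ are continuous on $(0,m)$ by bounded convergence. Recall that a continuous function with a positive right derivative at every point is strictly increasing.

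Writing $1/A_k=\int_0^\infty e^{-tA_k}dt$ in \eqref{KN}, we obtain
\begin{equation}\label{Laplace}
K_k=\int_0^\infty e^{-at}M^2L^{k-1}\,dt,\qquad N_k=\int_0^\infty e^{-at}ML^k\,dt.
\end{equation}
By exchangeability, $kK_k\leq1$ and $kN_k\leq1$. So the sums in \eqref{RW} and the means $r(\lambda)$ and $w(\lambda)$ are finite and continuous in $\lambda$.

\begin{proof}[Proof of Theorem \ref{RayThm}]
By \eqref{RW}, it is enough to show that $K_{k+1}/K_k$ has a positive right derivative for each $k\geq1$. The chain rule gives
\[
-\dot K_k=\E\left[\frac{2Y_0h_0Y_1}{A_k}+\frac{Y_0Y_1\big(\lambda-\sum_{i=0}^kY_ih_i\big)}{A_k^2}\right],
\]
and every term is integrable. Put $\eta(t):=tH(t)$. We use $A_k^{-2}=\int_0^\infty te^{-tA_k}dt$ and $\E[Y^2he^{-tY}]=-(MH)'$ to get
\begin{align*}
-\dot K_k&=\int_0^\infty e^{-at}\Big[\lambda tM^2L^{k-1}+2M(M\eta)'L^{k-1}-(k-1)M^3L^{k-2}\eta\Big]dt\\
&=\int_0^\infty e^{-at}\Big[(M^2L^{k-1}\eta)'+M^2L^{k-1}(\lambda t+\eta')\Big]dt.
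\end{align*}
We claim that $e^{-at}M^2\eta\to0$ as $t\to\infty$. For $a\geq0$ this holds because $tM\leq1$ and $MH\to0$. For $a<0$ it holds because $M\leq e^{at}$ and $H$ is bounded. An integration by parts therefore yields
\begin{equation}\label{Kdot}
-\dot K_k=\int_0^\infty e^{-at}M^2L^{k-1}V\,dt,\qquad V(t):=\lambda t+a\eta(t)+\eta'(t).
\end{equation}
The integral converges absolutely, since $V\geq0$ by \eqref{VJ} below. Let $\pi$ be the probability measure on $(0,\infty)$ with density $e^{-at}M^2L^{k-1}/K_k$. By \eqref{Laplace} and \eqref{Kdot},
\begin{equation}\label{ratio}
(K_{k+1}/K_k)^{\textstyle\cdot}=-\Cov_\pi(L,V).
\end{equation}

The function $V$ need not be monotone, but a suitable running average of it is. Define
\[
z(t):=\int_0^te^{as}ds,\qquad B(t):=\frac1{z(t)}\int_0^tse^{as}ds,\qquad J(t):=\frac1{z(t)}\int_0^te^{as}V(s)\,ds.
\]
Then $B'>0$ and $te^{at}/z=1+aB>0$. Since $e^{at}V=\lambda te^{at}+(e^{at}\eta)'$, we have $J=\lambda B+(1+aB)H\geq0$. By Lemmas \ref{Coupling} and \ref{Diff}(iii),
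\[
J'=(\lambda+aH)B'+(1+aB)H'>0.
\]
Consequently
\begin{equation}\label{VJ}
V=e^{-at}(zJ)'=J+e^{-at}zJ'\geq J.
\end{equation}

Fix $\tau>0$. By \eqref{VJ}, the mean of $V$ under $\pi$ conditioned on $(\tau,\infty)$ is strictly larger than $J(\tau)$. To treat $(0,\tau]$, write $\pi(dt)=\sigma(t)e^{at}dt$, where
\[
\sigma:=(e^{-at}M)^2L^{k-1}/K_k.
\]
This function is nonincreasing, because $e^{-at}M=\E[Ye^{-t(a+Y)}]$ and $a+Y\geq0$. The function $z\cdot(J-J(\tau))$ is nonpositive on $[0,\tau]$ and vanishes at both ends. Hence
\[
\int_0^\tau(V-J(\tau))\,d\pi=\int_0^\tau\sigma\,\big[z\,(J-J(\tau))\big]'dt=-\int_0^\tau\sigma'z\,(J-J(\tau))\,dt\leq0.
\]
So the mean of $V$ conditioned on $(0,\tau]$ is at most $J(\tau)$. It follows that $\Cov_\pi(1_{(0,\tau]},V)<0$ for every $\tau>0$. Since $L(t)=\int_0^\infty1_{t\leq\tau}M(\tau)\,d\tau$, we conclude that $\Cov_\pi(L,V)<0$. By \eqref{ratio}, the theorem is proved.
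\end{proof}

\begin{proof}[Proof of Theorem \ref{WalkThm}]
Fix $n$ as in the statement. By continuity, it is enough to show that $W_\lambda\{k:k\leq n\}$ has a negative right derivative at each $\lambda\in(1,m)$. So we assume $a>0$. Write
\[
c:=\sum_k(\lambda+k)p_kN_k,\qquad q_k:=W_\lambda\{k\},\qquad \psi_k:=1_{k\leq n}-\sum_{j\leq n}q_j.
\]
The sequence $\psi$ is nonincreasing and has mean zero under $q$.

Let $\Sigma:=Y_0+\cdots+Y_k$. By exchangeability, $(k+1)N_k=\E[\Sigma/(a+\Sigma)]$. Hence
\[
-\dot N_k=\E\left[\frac{Y_0(\lambda+ah_0)}{A_k^2}\right]=\int_0^\infty t(\lambda+aH)\,e^{-at}ML^k\,dt.
\]
The same formula for $N_k$ shows that $|N_k(\lambda')-N_k(\lambda)|\leq(\lambda'-\lambda+\E|Y_{\lambda'}-Y_\lambda|)/a$ for $\lambda'>\lambda$, uniformly in $k$. We may therefore differentiate $c$ term by term, and we find
\begin{equation}\label{Wdot}
\big(W_\lambda\{k:k\leq n\}\big)^{\textstyle\cdot}=-\sum_kq_k\psi_kG_k,\qquad G_k:=-\frac{\dot N_k}{N_k}-\frac{\lambda}{\lambda+k}.
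\end{equation}
We must prove that $\sum_kq_k\psi_kG_k>0$. We first use Lemma \ref{Coupling} to replace $H$ by a constant $h_\ast$, and then compute $h_\ast$. The last two steps treat the resulting explicit problem.

\medskip
\emph{Step 1: replacing $H$ by a constant.} Put
\[
\Phi(t):=\E[C^2e^{-tC}],\qquad\rho(dt):=te^{-at}M(t)\Phi(t)\,dt,\qquad h_\ast:=\frac{\int H\,d\rho}{\int d\rho}.
\]
The two integrals are finite, since
\begin{equation}\label{rho}
\int d\rho=\E\left[\frac{Y\tC^2}{(a+Y+\tC)^2}\right],\qquad
\int H\,d\rho=\E\left[\frac{Yh\,\tC^2}{(a+Y+\tC)^2}\right].
\end{equation}
Define
\[
\Lambda:=\lambda+ah_\ast,\qquad\theta_k:=\frac1{N_k}\E\left[\frac{Y_0}{A_k^2}\right],\qquad G_k^\ast:=\Lambda\theta_k-\frac{\lambda}{\lambda+k}.
\]
Here $\theta_k$ is the mean of $t$ under the density $e^{-at}ML^k/N_k$. As $L$ is decreasing, $\theta_k$ is nonincreasing in $k$. We claim that
\begin{equation}\label{step1}
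\sum_kq_k\psi_kG_k\geq\sum_kq_k\psi_kG_k^\ast.
\end{equation}

The difference of the two sides is $(a/c)\int(H-h_\ast)\varphi\,d\rho$, where
\[
\varphi:=\frac{\sum_k(\lambda+k)p_k\psi_kL^k}{\Phi}
=\frac{\sum_k(\lambda+k)p_k\psi_kL^k}{\sum_k(\lambda+k)p_kL^k}\cdot\frac{\E[(\lambda+Z)e^{-tC}]}{\E[C^2e^{-tC}]}.
\]
The first factor is nondecreasing in $t$ by Chebyshev's inequality. The second factor is positive. It is also nondecreasing, by \eqref{tilt} and the relation
\[
\E[Ze^{-tC}]=\frac LM\,\E[Ce^{-tC}],
\]
which follows from \eqref{branch}. Thus, once $\varphi$ is positive, it is nondecreasing from there on.

Let $\bar\varphi$ be the average of $\varphi$ with respect to $\rho$. Then $\bar\varphi\geq0$, because
\[
\int\varphi\,d\rho=c\sum_kq_k\psi_k\theta_k\geq0
\]
by Chebyshev's inequality. If $\varphi$ never exceeds $\bar\varphi$, it is constant and \eqref{step1} is an equality. Otherwise there is a finite $t_\ast\geq0$ such that $\varphi\leq\bar\varphi$ on $(0,t_\ast)$ and $\varphi>\bar\varphi$ on $(t_\ast,\infty)$. Since $H$ is nondecreasing,
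\[
\int(H-h_\ast)\varphi\,d\rho=\int(H-H(t_\ast))(\varphi-\bar\varphi)\,d\rho\geq0.
\]
This proves \eqref{step1}.

\medskip
\emph{Step 2: the value of $\Lambda$.} Let
\[
A:=a+Y+\tY,\qquad D:=A-Y\tY=\lambda-(1-Y)(1-\tY).
\]
Then $a<D<\lambda$, and by \eqref{basic},
\begin{equation}\label{Dform}
a+Y+\tC=\frac{D}{1-\tY},\qquad\tC=\frac{\lambda\tY}{1-\tY}.
\end{equation}
The same relations hold with the two trees exchanged. By \eqref{hrec},
\[
Yh=\frac{(1-Y)^2}{\lambda}\sum_{i=1}^ZY(T_i)(1+h(T_i)).
\]
Using this, and then exchanging the indices $0$ and $1$, we get
\begin{align*}
\E\left[\frac{Yh\tY}{D^2}\right]
&=\frac1\lambda\sum_kkp_k\,\E\left[\frac{Y_0Y_1(1+h_1)}{A_k^2}\right]\\
&=\frac1\lambda\,\E\left[\frac{Y(1+h)\tC}{(a+Y+\tC)^2}\right]
=\E\left[\frac{Y(1+h)\tY(1-\tY)}{D^2}\right].
\end{align*}
All terms are finite, so this rearranges to
\begin{equation}\label{constraint}
\E\left[\frac{Y(1+h)\tY^2}{D^2}\right]=\E\left[\frac{Y\tY}{D^2}\right].
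\end{equation}
By \eqref{rho}, \eqref{Dform} and \eqref{constraint}, $1+h_\ast=\E[Y\tY/D^2]/\E[Y\tY^2/D^2]$. Therefore
\[
\Lambda=1+a(1+h_\ast)=\frac{\E[Y\tY(a+\tY)/D^2]}{\E[Y^2\tY/D^2]}.
\]

For fixed $Y$, the function $1/D^2$ is decreasing in $\tY$, while
\[
\frac{a+\tY}{D}=\left(1+\frac{Y(1-\tY)}{a+\tY}\right)^{-1}
\]
is increasing in $\tY$. Chebyshev's inequality and the bound $D<\lambda$ give
\[
\E\left[\frac{Y^2\tY}{D^2}\right]\leq b\,\E\left[\frac{Y^2}{D^2}\right],\qquad
\lambda\,\E\left[\frac{Y\tY(a+\tY)}{D^2}\right]>b\,\E\left[\frac{Y(a+\tY)}{D}\right].
\]
We conclude that
\begin{equation}\label{step2}
\lambda\Lambda\,\E\left[\frac{Y^2}{D^2}\right]>\E\left[\frac{Y(a+\tY)}{D}\right].
\end{equation}

\medskip
\emph{Step 3: $G_1^\ast$ is above average.} Let $\gamma:=\sum_kq_kG^\ast_k$. We show that $G_1^\ast>\gamma$. Since $\theta_1\geq\theta_k$ for all $k\geq1$,
\begin{align}
c\,(G_1^\ast-\gamma)&=\Lambda\sum_k(\lambda+k)p_kN_k(\theta_1-\theta_k)-\frac{\lambda}{\lambda+1}\sum_k(k-1)p_kN_k\nonumber\\
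&\geq\Lambda\sum_kkp_kN_k(\theta_1-\theta_k)-\frac{\lambda}{\lambda+1}\sum_k(k-1)p_kN_k.\label{G1}
\end{align}
Exchangeability and \eqref{Dform} give
\begin{gather*}
\sum_kp_kN_k=\E\left[\frac{Y(1-\tY)}{D}\right],\qquad
\sum_kkp_kN_k=\E\left[\frac{\tC}{a+Y+\tC}\right]=\lambda\,\E\left[\frac YD\right],\\
\sum_kkp_kN_k\theta_k=\E\left[\frac{\tC}{(a+Y+\tC)^2}\right]=\lambda\,\E\left[\frac{Y(1-Y)}{D^2}\right].
\end{gather*}
In particular,
\begin{equation}\label{second}
\sum_k(k-1)p_kN_k=\E\left[\frac{Y(a+\tY)}{D}\right].
\end{equation}

To bound $\theta_1$ from below, reweight the law of $(Y,\tY)$ by $Y/A$. Under the new law, $\theta_1$ is the mean of $1/A$, and the conditional law of $Y$ given $\tY$ is stochastically increasing in $\tY$. Hence two functions that increase in both coordinates are nonnegatively correlated. Indeed, apply Chebyshev's inequality first conditionally on $\tY$, and then to the two conditional means. The functions $-1/A$ and $A/D=(1-Y\tY/A)^{-1}$ increase in both coordinates, so
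\[
\theta_1\,\E\left[\frac YD\right]\geq\E\left[\frac{Y}{AD}\right].
\]
Since $D-(1-Y)A=Y(a+Y)$, it follows that
\[
\sum_kkp_kN_k(\theta_1-\theta_k)\geq\lambda\,\E\left[\frac{Y}{AD}-\frac{Y(1-Y)}{D^2}\right]=\lambda\,\E\left[\frac{Y^2(a+Y)}{AD^2}\right].
\]
We now symmetrize. From $2Y\tY\leq Y^2+\tY^2$ and $(Y+\tY)/A\leq2/(\lambda+1)$ we get
\[
\frac{Y^2(a+Y)+\tY^2(a+\tY)}{A}=Y^2+\tY^2-Y\tY\,\frac{Y+\tY}{A}\geq\frac{\lambda}{\lambda+1}(Y^2+\tY^2).
\]
Thus
\begin{equation}\label{first}
\sum_kkp_kN_k(\theta_1-\theta_k)\geq\frac{\lambda^2}{\lambda+1}\,\E\left[\frac{Y^2}{D^2}\right].
\end{equation}
Inserting \eqref{second} and \eqref{first} in \eqref{G1}, and using \eqref{step2}, we obtain $G_1^\ast>\gamma$.

\medskip
\emph{Step 4: one change of sign.} For $k\geq1$ put
\[
d_k:=(\lambda+k)N_k(G_k^\ast-\gamma)=\int_0^\infty e^{-at}ML^k\big[(\lambda+k)(\Lambda t-\gamma)-\lambda\big]\,dt.
\]
Then $\sum_kp_kd_k=0$ by the definition of $\gamma$, and $d_1>0$ by Step 3. Write $\lambda+k=a+(k+1)$, and integrate by parts using $(k+1)ML^k=-(L^{k+1})'$. With $\ell(t):=a(\Lambda t-\gamma)-\lambda$, this gives
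\[
d_k=-\gamma+\int_0^\infty L^{k+1}\chi\,dt,\qquad
\chi(t):=e^{-at}\left[ah_\ast-\left(1-\frac{M(t)}{L(t)}\right)\ell(t)\right].
\]
We have $ah_\ast>0$. The factor $1-M/L$ is positive, and it is nondecreasing by \eqref{tilt}. The function $\ell$ increases strictly to infinity. So there is $t_0\in[0,\infty)$ such that $\chi>0$ on $(0,t_0)$ and $\chi<0$ on $(t_0,\infty)$. It follows that
\[
\frac{d_k-d_{k+1}}{L(t_0)^{k+1}}=\int_0^\infty\left(\frac{L}{L(t_0)}\right)^{k+1}(1-L)\,\chi\,dt
\]
is strictly increasing in $k$. In particular, after its first decrease the sequence $(d_k)$ keeps decreasing strictly.

As $d_1>0$, there are only two possibilities: either $d_k>0$ for all $k\leq n$, or $d_k<0$ for all $k>n$. Both sets of indices have positive $P$-measure, and $\sum_kp_kd_k=0$. So in either case $\sum_{k\leq n}p_kd_k>0$, and hence
\[
\sum_kq_k\psi_kG_k^\ast=\sum_{k\leq n}q_k(G_k^\ast-\gamma)=\frac1c\sum_{k\leq n}p_kd_k>0.
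\]
Together with \eqref{Wdot} and \eqref{step1}, this proves the strict inequality between the tails. Summing the tails over $n$ gives the statement about $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CompThm}]
By \eqref{RW}, the ratio $R_\lambda\{k\}/W_\lambda\{k\}$ is a constant multiple of
\[
\frac{k}{\lambda+k}\cdot\frac{K_k}{N_k}.
\]
The first factor is strictly increasing in $k$. By \eqref{Laplace}, the second factor is the mean of $M/L$ under the density $e^{-at}ML^k/N_k$. Passing from $k$ to $k+1$ reweights this density by the decreasing function $L$, and $M/L$ is nonincreasing by \eqref{tilt}. So $K_k/N_k$ is nondecreasing in $k$. The support of $P$ has at least two points, so the inequality between the means is strict.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Range}]
The functions $r$ and $w$ are continuous and strictly increasing on the stated intervals. It remains to find their values at the ends.

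As $\lambda\downarrow0$ we have $Y\geq1-\lambda\to1$, so $kK_k\to1$, and $r(\lambda)\to m$ by dominated convergence. At $\lambda=1$ we have $N_k=1/(k+1)$, so $W_1=P$ and $w(1)=m$.

As $\lambda\uparrow m$, the decreasing limits $Y_\ast$ and $C_\ast$ of $Y$ and $C$ satisfy $Y_\ast=C_\ast/(m+C_\ast)$ and $\E[C_\ast]=m\E[Y_\ast]$. These two relations force $C_\ast=0$, so $b\to0$. For $\lambda>1$,
\[
0\leq\frac1{A_1}-\frac1{A_k}\leq\frac{Y_2+\cdots+Y_k}{aA_1}.
\]
Hence $K_k/K_1$ and $N_k/N_1$ both lie in $[1-(k-1)b/a,\,1]$, and they tend to $1$. We use dominated convergence if $\E[Z^2]<\infty$, and Fatou's lemma otherwise, to conclude that
\[
r(\lambda)\to\frac{\E[Z^2]}{m}=\hat m,\qquad w(\lambda)\to\frac{\E[Z(m+Z)]}{2m}=\frac{m+\hat m}{2}.\qedhere
\]
\end{proof}

\end{document}
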